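\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aut}{\operatorname{aut}}

\begin{document}

\title{Thresholds for local canonical labeling\\ in the smoothed analysis of graph isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take an arbitrary graph on $n$ vertices and flip each pair independently with probability $p\le 1/2$. We determine how large $p$ must be for the $2$-neighborhoods, and for the $1$-neighborhoods, of the resulting graph to give a canonical labeling. At both depths the empty graph is a worst case.

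Gaudio, R\'acz, and Sridhar showed that $3$-neighborhoods suffice if the base graph has small neighborhoods and $\log^2 n\ll np\ll n/\log^3 n$. Our first main result is that $2$-neighborhoods suffice, for every base graph, once $np\ge(9/2+\epsilon)\log^2 n/(\log\log n)^3$. The constant $9/2$ is optimal, we locate the critical window, and the labeling takes linear time.

Our second main result is that $1$-neighborhoods suffice, for every base graph, once $p\gg n^{-161/302}$. This is also optimal: if $p\ll n^{-161/302}$, then with high probability $G(n,p)$ has two vertices with isomorphic $1$-neighborhoods.
\end{abstract}

\section{Introduction}\label{sec:intro}

No polynomial-time algorithm for graph isomorphism is known; the best worst-case bound is quasi-polynomial~\cite{Babai}. Typical inputs are much easier. Babai, Erd\H{o}s, and Selkow~\cite{BES} showed that almost every graph has an easily computed \emph{canonical labeling}, that is, an ordering of its vertices under which isomorphic graphs become identical.

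This paper concerns \emph{local} labelings, in which each vertex receives a signature that depends only on its $r$-neighborhood. This is the subgraph induced by the vertices within distance $r$, rooted at the vertex. If all signatures are distinct, then sorting them gives a canonical labeling. We settle the depths $r=1$ and $r=2$ in two settings:
\begin{enumerate}
\item For the random graph $G(n,p)$, we find the threshold at which the $r$-neighborhoods become pairwise nonisomorphic.
\item In the smoothed setting, we show that the same amount of noise suffices for \emph{every} base graph, with signatures that are efficiently computable.
\end{enumerate}

\subsection{Canonical labeling of sparse random graphs}

The \emph{degree profile} of a vertex is the multiset of the degrees of its neighbors. It is determined by the $2$-neighborhood. Czajka and Pandurangan~\cite{CP} proved that the degree profiles in $G(n,p)$ are distinct with high probability when $np\gg\log^4n/\log\log n$ and $p\le1/2$. Mossel and Ross~\cite{MR} relaxed the lower bound to $np\gg\log^2 n$. Gaudio, R\'acz, and Sridhar~\cite{GRS} showed that two $2$-neighborhoods are isomorphic when $np\le c\log^2n/(\log\log n)^3$ with $c<1/64$. Johnston, Kronenberg, Roberts, and Scott~\cite{JKRS} determined the threshold up to a constant factor.

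The gap at depth $1$ was polynomial. Sim\~oes, Figueiredo, and Barbosa~\cite{SFB} showed that isomorphic $1$-neighborhoods persist until $p$ is about $n^{-2/3}$ and have disappeared once $p$ is about $n^{-1/2}$.

To state the exact thresholds, let $\varphi$ be the standard normal density and put
\[
g(\lambda):=-\log\left(\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2\lambda(1-\cos\theta)}\,d\theta\right),
\qquad
\Phi(d):=\sqrt d\int_{-\infty}^{\infty}g\big(\sqrt d\,\varphi(x)\big)\,dx .
\]
Thus $e^{-g(\lambda)}$ is the probability that two independent Poisson$(\lambda)$ variables are equal. The function $\Phi$ is increasing, and $\Phi(d)=(1/3+o(1))\sqrt d\,\log^{3/2}d$ by Lemma~\ref{lem:g}. Consequently,
\begin{equation}\label{eq:92}
\Phi(d)=2\log n\quad\text{at}\quad d=\Big(\frac92+o(1)\Big)\frac{\log^2n}{(\log\log n)^3}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $G\sim G(n,p)$.
\begin{enumerate}
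\item If $\Phi(np)-2\log n\to-\infty$, then with high probability two distinct vertices of $G$ have isomorphic $2$-neighborhoods.
\item If $p=o(n^{-161/302})$, then with high probability two distinct vertices of $G$ have isomorphic $1$-neighborhoods.
\end{enumerate}
\end{theorem}

The results below show that both bounds are tight.

\subsection{Smoothed analysis for canonical labeling}

Smoothed analysis~\cite{ST} studies worst-case inputs after a small random perturbation. It was brought to graph isomorphism in~\cite{GRS}, whose main theorem is as follows. Fix $\lambda<1$, let $G_1$ be a graph all of whose $2$-neighborhoods have at most $n^\lambda$ vertices, and let $G_2\sim G(n,p)$ with $\log^2n\ll np\ll n/\log^3n$. Then with high probability the $3$-neighborhoods of $G_1\cup G_2$ are pairwise nonisomorphic, and so are those of $G_1\triangle G_2$.

We treat both models at once. For $p\le1/2$, call a random graph on $[n]$ \emph{$p$-noisy} if its edges are independent and each vertex lies in at most $n/\log^2n$ pairs whose edge probability is outside $[p,1-p]$. The graph $G_1\triangle G_2$ is $p$-noisy for \emph{every} $G_1$. The graph $G_1\cup G_2$ is $p$-noisy if $G_1$ has maximum degree at most $n/\log^2n$. Unions need some restriction, since $G_1$ could be complete.

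\begin{theorem}\label{thm:two}
Let $p\le1/2$ satisfy $\Phi(np)-2\log n\to+\infty$, and let $G$ be $p$-noisy. Then with high probability the degree profiles of $G$ are pairwise distinct. In particular, this holds if $np\ge(9/2+\epsilon)\log^2n/(\log\log n)^3$ for a fixed $\epsilon>0$.
\end{theorem}

This contains both parts of the theorem of~\cite{GRS}. It lowers the depth from $3$ to $2$, needs less noise, allows $p$ up to $1/2$, and removes the hypothesis on $G_1$ in the XOR model. By Theorem~\ref{thm:lower}, the condition on $p$ cannot be weakened.

At depth $1$ the available information is the \emph{link} of $v$, the subgraph induced by the neighbors of $v$. We summarize it using color refinement. In a graph $J$, let $c_0$ be a constant coloring, and set
\[
c_{j+1}(w):=\Big(c_j(w),\ \sum_{z\sim w}\delta_{c_j(z)}\Big),\qquad h_j(J):=\sum_{w\in V(J)}\delta_{c_j(w)}.
\]
Here multisets are written as formal sums, so $h_j(J)$ is the histogram of the colors after $j$ rounds. The \emph{link signature} of $v$ is $h_4$ of the link of $v$.

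\begin{theorem}\label{thm:one}
Let $p\le1/2$ satisfy $p=\omega(n^{-161/302})$, and let $G$ be $p$-noisy. Then with high probability the link signatures of $G$ are pairwise distinct. In particular, its $1$-neighborhoods are pairwise nonisomorphic.
\end{theorem}

The exponent comes from the $48$ trees with at most eight vertices; see Section~\ref{sec:ideas}. The theorem is asymptotic, and the constants in its proof are very large. We do not determine the limiting probabilities inside the two critical windows.

\subsection{Implications and connections to related problems}

\begin{corollary}
In the setting of Theorem~\ref{thm:two}, with high probability $G$ can be canonically labeled at depth $2$ in time $O(n+|E|)$. In the setting of Theorem~\ref{thm:one}, with high probability it can be canonically labeled at depth $1$ in polynomial time.
\end{corollary}

\begin{proof}
Scan the vertices in order of degree, appending each degree to the lists of the neighbors. This produces all profiles in sorted form. They are strings over $[n]$ of total length $2|E|$, so radix sort orders them in time $O(n+|E|)$. For depth $1$, run four rounds of color refinement on the disjoint union of the links, naming the colors in lexicographic order, and sort the histograms.
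\end{proof}

Our results also apply to \emph{shotgun assembly}, the problem of recovering a graph from its unlabeled $r$-neighborhoods. By~\cite[Lemma~2.4]{MR}, this is possible whenever the $(r-1)$-neighborhoods are pairwise nonisomorphic. We obtain the following.

\begin{corollary}
With high probability, $G$ is reconstructable at radius $3$ in the setting of Theorem~\ref{thm:two}, and at radius $2$ in the setting of Theorem~\ref{thm:one}.
\end{corollary}

\subsubsection{Comparison to the work of Anastos, Kwan, and Moore}

The closest work since~\cite{GRS} is that of Anastos, Kwan, and Moore~\cite{AKM}, who first removed all assumptions on the base graph. They showed that color refinement, run until it stabilizes, distinguishes all vertices of $G_1\triangle G_2$ when $(1+\epsilon)\log n/n\le p\le1/2$. They also gave a polynomial-time canonical labeling for $100/n\le p\le1/2$. These theorems cover smaller $p$ than ours, but they do not bound the depth of the labeling by a constant. Theorem~\ref{thm:two} identifies exactly when two rounds of refinement suffice. For unperturbed random graphs with $n^{\epsilon-1}\le p\le1/2$, Rybicki, Verbitsky, and Zhukovskii~\cite{RVZ} recently constructed depth-$2$ signatures of only $O(\log n)$ bits.

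\subsection{Notation and outline}

Logarithms are natural, $d:=np$, and $\cN(v)$ is the set of neighbors of $v$. An event holds \emph{with high probability} if its probability is $1-o(1)$, and \emph{with very high probability} if it is $1-n^{-\omega(1)}$. The order of a graph is its number of vertices. We write $(a)_j$ for the falling factorial and $\aut F$ for the number of automorphisms of $F$. A \emph{signed binomial with $m$ terms} is an integer constant plus $\pm\xi_1\pm\dots\pm\xi_m$, where the signs are fixed and the $\xi_i$ are independent Bernoulli$(p)$ variables.

Section~\ref{sec:ideas} describes the arguments and Section~\ref{sec:prelim} collects tools. Theorems~\ref{thm:two}, \ref{thm:lower}, and~\ref{thm:one} are proved in Sections~\ref{sec:two}, \ref{sec:lower}, and~\ref{sec:one}, respectively.

\section{Proof ideas}\label{sec:ideas}

\subsection{Canonical labeling from $2$-neighborhoods}

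As in~\cite{CP}, we fix $u,v$ and sort the other vertices by their degree in $G-\{u,v\}$. Equal profiles force $u$ and $v$ to have equally many neighbors in each class. If the classes have sizes $m_k$, this has probability at most about $\exp(-\sum_kg(pm_k))$. We group degrees modulo an integer, a device from~\cite{BK,GRS}, so that there are few classes and their sizes concentrate.

Since $g$ is concave, the base graph gains nothing by giving different vertices different degree distributions. It can still change the skewness of the degrees. The first-order effect of skewness is an odd function, which cancels in the sum. Hence the exponent is at least $\Phi(d)-o(1)$ for every base graph.

\subsection{Isomorphic neighborhoods}

Let $t_j$ be the number of unlabeled trees of order $j$, so that $(t_1,\dots,t_8)=(1,1,1,2,3,6,11,23)$. Put
\[
N_j:=d(dp)^{j-1},\qquad p_\star:=n^{-161/302}.
\]
For $p$ near $p_\star$, a typical link in $G(n,p)$ is a forest, with about $N_j$ components isomorphic to each tree of order $j\le 8$. At $p=p_\star$ we have $N_j=n^{(161-20j)/302}$, so $N_8\to\infty$ and $N_9\to0$. Each component count fluctuates by about $\sqrt{N_j}$. Since $\sum_{j\le8}t_j=48$ and $\sum_{j\le8}(j-1)t_j=278$, the number of typical links is about
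\begin{equation}\label{eq:count}
\prod_{j=1}^8N_j^{t_j/2}=n^{163}p^{302}=n^2(p/p_\star)^{302}.
\end{equation}
Coincidences should therefore appear when $p\ll p_\star$. We confirm this, and the analogous statement at depth~$2$, by the second moment method.

\subsection{Canonical labeling from $1$-neighborhoods}

For an arbitrary base graph, the flips inside a link still contain many small trees. These trees are now superimposed on an unknown graph, through which they interact, and we cannot afford to lose any of the factors in~\eqref{eq:count}.

We group the trees into blocks of bounded size, in such a way that the contents of the blocks are exactly independent and uniform. We then reveal the colors one round at a time. Given the past, the next histogram is a sum of independent contributions from the blocks, so it suffices to bound the dimensions of these contributions from below. There are two cases. If the rest of the graph treats the vertices of a block in many different ways, the dimension is huge. Otherwise, part of the block behaves as if it were isolated, and each tree of the appropriate radius supplies one dimension.

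\section{Preliminaries}\label{sec:prelim}

\subsection{Probability bounds}

We use the Chernoff and Bernstein bounds freely. We also use the following case of~\cite[Corollary~1.4]{Warnke}, as in~\cite{GRS}.

\begin{lemma}\label{lem:lip}
Let $f$ be a function of $N$ independent Bernoulli$(p)$ variables that changes by at most $C$ when one variable is changed. Then $\PP(|f-\E f|\ge t)\le2\exp\big(-t^2/(2C^2pN+2Ct/3)\big)$ for all $t\ge 0$.
\end{lemma}

\begin{lemma}\label{lem:g}
The function $g$ is increasing, concave, and $2$-Lipschitz, with $g(0)=0$ and $g(\lambda)=\frac12\log\lambda+O(1)$ for $\lambda\ge1$. The function $\psi(t):=g(e^t)$ has bounded first and second derivatives. Moreover, $\Phi(d)=(1/3+o(1))\sqrt d\log^{3/2}d$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=2(1-\cos\theta)$ with $\theta$ uniform on $[-\pi,\pi]$, so that $g(\lambda)=-\log\E e^{-\lambda\zeta}$. Then $g'$ and $-g''$ are the mean and variance of $\zeta$ under the law tilted by $e^{-\lambda\zeta}$, and $g'(0)=2$. Since $\zeta=\Theta(\theta^2)$, we have $\E[\zeta^ie^{-\lambda\zeta}]=\Theta(\lambda^{-i-1/2})$ for $\lambda\ge1$ and $i=0,1,2$. This gives the claims about $g$ and $\psi$. The integrand in $\Phi(d)$ equals $(\log d-x^2)/4+O(1)$ when $x^2\le\log d$, and the remaining $x$ contribute $O(1)$ to the integral. Integrating gives the last claim.
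\end{proof}

It follows that $g$ is subadditive, that $g(\lambda)-g(\lambda/2)=O(\min\{\lambda,1\})$, and that
\begin{equation}\label{eq:scale}
g(\lambda)\le g(a\lambda)\le ag(\lambda)\quad\text{and}\quad\Phi(d)\le\Phi(ad)\le a\Phi(d)\qquad\text{for }a\ge1.
\end{equation}

\begin{lemma}\label{lem:bin}
A signed binomial with $m$ terms takes any given value with probability at most $e^{-g(mp(1-p)/2)}$. If $Y,Y'\sim\mathrm{Bin}(m,p)$ are independent and $p<1/4$, then
\[
e^{-g(mp/(1-4p))}\le\PP(Y=Y')\le e^{-g(mp(1-p))}.
\]
\end{lemma}

\begin{proof}
The characteristic function of one term has squared modulus $1-y$, where $y=2p(1-p)(1-\cos\theta)\le4p$. Apply Fourier inversion, using $1-y\le e^{-y}$ for the upper bounds and $1-y\ge e^{-y/(1-y)}$ for the lower bound.
\end{proof}

The next lemma is a variant, with several scales, of inequalities of Hal\'asz~\cite{Halasz} and of Ferber, Jain, and Zhao~\cite{FJZ}.

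\begin{lemma}\label{lem:halasz}
Fix $D\in\mathbb N$ and $\gamma>0$. Let $(Y_B)$ be finitely many independent random vectors in $\Z^m$, all of whose atoms have probability at least $\gamma$. Let $\cB_1,\dots,\cB_D$ be disjoint nonempty sets of indices, such that the support of $Y_B$ has affine dimension at least $i$ for every $B\in\cB_i$. Then
\[
\max_y\PP\Big(\sum_BY_B=y\Big)\le C(D,\gamma)\prod_{i=1}^D|\cB_i|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $n_i=|\cB_i|$ and $\chi_B(\xi)=\E e^{2\pi\mathrm i\,\xi\cdot Y_B}$ for $\xi\in(\mathbb R/\Z)^m$. The probability is at most $\int\prod_B|\chi_B|$. By the AM--GM inequality within each $\cB_i$, this is at most the average of $\int\prod_i|\chi_{B_i}|^{n_i}$ over $(B_1,\dots,B_D)\in\cB_1\times\dots\times\cB_D$.

For such a tuple, greedily choose linearly independent vectors $v_1,\dots,v_D$, where $v_i$ is a difference of two points in the support of $Y_{B_i}$. Then $|\chi_{B_i}(\xi)|^2\le1-2\gamma^2(1-\cos(2\pi v_i\cdot\xi))$. The map $\xi\mapsto(v_i\cdot\xi)_{i\le D}$ is a surjective homomorphism of tori, so it preserves Haar measure. The integral is therefore at most $\prod_i\int_0^1e^{-n_i\gamma^2(1-\cos2\pi t)}\,dt=O(\prod_in_i^{-1/2})$.
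\end{proof}

\subsection{Properties of noisy graphs}\label{sec:noisy}

A $p$-noisy graph is also $p'$-noisy for every $p'\le p$. We may therefore decrease $p$ in Theorems~\ref{thm:two} and~\ref{thm:one}, as long as their hypotheses remain true.

Let $G$ be $p$-noisy with $p<1/2$. Call a pair \emph{frozen} if its edge probability is outside $[p,1-p]$, and \emph{free} otherwise. Let $Z$ be the graph of frozen pairs. Form a graph $G_0$ by including, independently, each frozen pair with its own probability and each free pair of probability $q$ with probability $(q-p)/(1-2p)$. If $R\sim G(n,p)$ is independent of $G_0$, then $G$ is distributed as
\begin{equation}\label{eq:model}
G=G_0\triangle(R\setminus Z).
\end{equation}
We condition on $G_0$ throughout, and all estimates are uniform in $G_0$ and $Z$. The graph $G(n,p)$ itself is the case in which $G_0$ and $Z$ are empty.

\section{Canonical labeling from $2$-neighborhoods: Proof of Theorem~\ref{thm:two}}\label{sec:two}

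Since $\Phi(\log^2n)\gg\log n$, we may assume that $\frac12\log n\le d\le\log^2n$. Set $M:=\lceil\log^3n\rceil$.

\subsection{Useful events}

Fix $A\subseteq[n]$ with $|A|\le4$. Let $V_A$ be the set of vertices outside $A$ that form free pairs with all vertices of $A$. For $k\in\Z/M\Z$, let $m_k$ be the number of $w\in V_A$ with $\deg_{G-A}(w)\equiv k$.

\begin{lemma}\label{lem:classes}
Let $\frac12\log n\le d\le\log^2n$. With very high probability, $\sum_kg(pm_k)\ge\Phi(d)-o(1)$. If $G\sim G(n,p)$, then with very high probability we also have
\[
\sum_kg(pm_k)\le\Phi(d)+o(1)\qquad\text{and}\qquad\sum_k\min\{pm_k,1\}=O(\sqrt d\log d).
\]
\end{lemma}

The proof is deferred to Section~\ref{sec:two-support}.

\subsection{Proving the uniqueness of degree profiles}\label{sec:two-main}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $u\ne v$ and let $A=\{u,v\}$. Let $\cE_{uv}$ be the event that the profiles of $u$ and $v$ agree after all their entries are reduced modulo $M$. We claim that $\cE_{uv}$ is equivalent to
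\begin{equation}\label{eq:equal}
\sum_{w\notin A:\ \deg_{G-A}(w)\equiv k}\big(\mathbf 1(u\sim w)-\mathbf 1(v\sim w)\big)=0\qquad\text{for all }k\in\Z/M\Z.
\end{equation}
Either condition implies $\deg u=\deg v$, so an edge $uv$ contributes equally to the two profiles. So do the common neighbors. Every other neighbor $w$ of $u$ or $v$ has degree $\deg_{G-A}(w)+1$. The claim follows.

Reveal all pairs except those between $A$ and $V_A$. The sums in~\eqref{eq:equal} are now independent signed binomials, the $k$th having $2m_k$ terms. Lemmas~\ref{lem:bin} and~\ref{lem:classes}, together with~\eqref{eq:scale} and $p\Phi(d)=o(1)$, give
\[
\PP(\cE_{uv})\le\E\exp\Big(-(1-p)\sum_kg(pm_k)\Big)\le(1+o(1))e^{-\Phi(d)}+n^{-\omega(1)}=o(n^{-2}).
\]
A union bound proves the first assertion. The second follows from the asymptotics of $\Phi$, as in~\eqref{eq:92}.
\end{proof}

\subsection{Proofs of supporting results}\label{sec:two-support}

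We first treat the degree of a single vertex.

\begin{lemma}\label{lem:edgeworth}
Let $Y$ be a signed binomial with $m$ terms, where $p\to0$ and $\sigma^2:=mp(1-p)\to\infty$. Let $W:=\{k\in\Z:|k-\E Y|\le\sigma\log\sigma\}$. Then, uniformly in the signs,
\[
\sigma^2\,\PP(Y\notin W)=o(1)\qquad\text{and}\qquad\sum_{k\in W}g\big(\sigma^2\PP(Y=k)\big)=\Phi(\sigma^2)+o(1).
\]
\end{lemma}

\begin{proof}
The first estimate follows from Bernstein's inequality. In the rest of the proof, $\tilde O$ hides powers of $\log\sigma$.

Let $\chi$ be the characteristic function of $(Y-\E Y)/\sigma$. The derivatives of order at most five of $\theta\mapsto\log(1-p+pe^{\mathrm i\theta})$ are $O(p)$. Hence, for $|t|\le\log\sigma$,
\[
\chi(t)=e^{-t^2/2}\big(1+\alpha(\mathrm it)^3/\sigma+P(t)/\sigma^2+\tilde O(\sigma^{-3})\big),
\]
where $\alpha=O(1)$ and $P$ is a polynomial of degree at most six with bounded coefficients. For $|t|\le\pi\sigma$ we have $|\chi(t)|\le e^{-2t^2/\pi^2}$. Let $k\in W$ and $x=(k-\E Y)/\sigma$. Fourier inversion gives
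\[
\sigma^2\PP(Y=k)=\sigma\varphi(x)\big(1+\alpha(x^3-3x)/\sigma+\tilde O(\sigma^{-2})\big)+\tilde O(\sigma^{-2}).
\]
Put $\ell(x)=\log(\sigma\varphi(x))$. Since $g$ is Lipschitz and $\psi',\psi''$ are bounded,
\[
g\big(\sigma^2\PP(Y=k)\big)=\psi(\ell(x))+\frac\alpha\sigma(x^3-3x)\psi'(\ell(x))+\tilde O(\sigma^{-2}).
\]
We sum over the $\tilde O(\sigma)$ values of $x$, which have spacing $1/\sigma$. The error terms contribute $o(1)$.

The function $\psi\circ\ell$ has second derivative $\tilde O(1)$ in this range. By the midpoint rule and the bound $g(\lambda)\le2\lambda$ for the tails, its sum is $\sigma\int_{\mathbb R}\psi(\ell(x))\,dx+o(1)=\Phi(\sigma^2)+o(1)$.

The function $(x^3-3x)\psi'(\ell(x))$ is odd, and both it and its derivative are $\tilde O(1)$. Its sum is therefore $\tilde O(1)$, and the middle term contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
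Changing one pair changes $m_k$ by at most $2$. By Lemma~\ref{lem:lip}, with very high probability $|m_k-\E m_k|\le n^{2/3}$ for all $k$. Replacing $m_k$ by $\E m_k$ then changes each sum in the lemma by $O(Mpn^{2/3})=o(1)$.

For $w\in V_A$, the variable $Y_w:=\deg_{G-A}(w)$ is a signed binomial. Its variance and the number $p|V_A|$ are both $(1+O(\log^{-2}n))d$. Since $\Phi(d)=o(\log^2n)$, it follows from~\eqref{eq:scale} that such relative errors change the sum in Lemma~\ref{lem:edgeworth}, and $\Phi$, by $o(1)$. By concavity,
\[
\sum_kg(p\,\E m_k)\ge\frac1{|V_A|}\sum_{w\in V_A}\sum_{k\in\Z/M\Z}g\big(p|V_A|\,\PP(Y_w\equiv k)\big).
\]
The window $W$ for $Y_w$ has fewer than $M$ elements, so they are distinct modulo $M$. By Lemma~\ref{lem:edgeworth}, each inner sum is at least $\Phi(d)-o(1)$.

If $G\sim G(n,p)$, then all $Y_w$ have the same law and the display is an equality. By subadditivity, the inner sum is at most $\Phi(d)+o(1)+2d\,\PP(Y_w\notin W)=\Phi(d)+o(1)$. Finally, $\sum_k\min\{p\,\E m_k,1\}\le|W|+d\,\PP(Y_w\notin W)=O(\sqrt d\log d)$.
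\end{proof}

\section{Isomorphic neighborhoods: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

If $d\le\frac12\log n$, then with high probability there are two isolated vertices. Passing to subsequences, we may assume that $d\ge\frac12\log n$. Both parts use the following form of the second moment method.

\begin{lemma}\label{lem:second}
Let $(\cE_{uv})$ be events indexed by the pairs of vertices, and suppose that $n^2Q\to\infty$. Suppose that, uniformly over distinct vertices,
\[
\PP(\cE_{uv})=(1+o(1))Q,\qquad\PP(\cE_{uv}\cap\cE_{uw})=O(Q^{3/2}),\qquad\PP(\cE_{uv}\cap\cE_{u'v'})\le(1+o(1))Q^2.
\]
Then with high probability at least $n^2Q/4$ of the events occur.
\end{lemma}

\begin{proof}
The number of events that occur has mean $\mu\sim n^2Q/2$ and second moment at most $\mu+O(\mu^{3/2})+(1+o(1))\mu^2$. Apply Chebyshev's inequality.
\end{proof}

Below, $\cE$ denotes any of the three events in Lemma~\ref{lem:second}, and $A$ is the set of the two, three, or four vertices involved.

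\begin{proof}[Proof of Theorem~\ref{thm:lower}, Part 1]
Let $\cE_{uv}$ be as in Section~\ref{sec:two-main}, and put $Q=e^{-\Phi(d)}$. Then $n^2Q\to\infty$. Also $d=O(\log^2n/(\log\log n)^3)$, so $\sqrt d\log d=o(\log n)$.

For $a\in A$, let $x_a\in\Z^M$ count the neighbors of $a$ outside $A$ according to their degree in $G-A$ modulo $M$. Given $G-A$, these vectors are independent with common law $\pi=\bigotimes_k\mathrm{Bin}(m_k,p)$. By Lemmas~\ref{lem:bin} and~\ref{lem:classes}, with very high probability
\begin{equation}\label{eq:pi}
\sum_x\pi(x)^2=(1+o(1))Q,\qquad\max_x\pi(x)\le Qe^{O(\sqrt d\log d)}=Qn^{o(1)}.
\end{equation}
For $A=\{u,v\}$, condition~\eqref{eq:equal} says that $x_u=x_v$. Hence $\PP(\cE_{uv})=(1+o(1))Q$.

Call $A$ \emph{separated} if it spans no edge and no two of its vertices have a common neighbor. If $A$ is separated, then $\cE$ implies $x_a=x_b$ for each pair $ab$ in the definition of $\cE$. By H\"older's inequality, these differences $x_a-x_b$ take any prescribed values with conditional probability at most $(\sum\pi^2)^{|A|/2}$. Thus
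\[
\PP(\cE,\ A\text{ separated})\le(1+o(1))Q^{|A|/2}.
\]

Now consider the case that $A$ is not separated. Except with probability $O((np^2)^{11})=O(n^{-10})$, at most ten vertices outside $A$ have two or more neighbors in $A$. Then $\cE$ forces each relevant difference $x_a-x_b$ to have bounded $\ell_1$ norm, which leaves $M^{O(1)}$ possible values. We take a union bound over these values and over the reason why $A$ is not separated. An edge inside $A$ has probability $O(p)$ and is independent of the $x_a$. A given vertex $w$ is a common neighbor with probability $O(p^2)$. Conditioning on the pairs between $w$ and $A$ shifts the $x_a$ and lowers one $m_k$ by one, which preserves the first estimate in~\eqref{eq:pi}. Therefore
\begin{equation}\label{eq:nonsep}
\PP(\cE,\ A\text{ not separated})\le O(p+np^2)M^{O(1)}Q^{|A|/2}+O(n^{-10})\le n^{-1+o(1)}Q^{|A|/2}.
\end{equation}
By Lemma~\ref{lem:second}, with high probability $\cE_{uv}$ holds for at least $n^2Q/4$ pairs.

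It remains to find such a pair whose $2$-neighborhoods are trees. If the $2$-neighborhood of $u$ in $G-v$ is not a tree, then $u$ lies in a subgraph with $j\le5$ vertices and $j$ edges. This has probability $O(d^5/n)$. Given $G-v$, the event $\cE_{uv}$ prescribes $x_v$. By~\eqref{eq:pi}, both events occur with probability at most $n^{-1+o(1)}Q$. The same holds with $u$ and $v$ exchanged.

By this bound, \eqref{eq:nonsep}, and Markov's inequality, with high probability some pair satisfies $\cE_{uv}$, is at distance at least $3$, and has two trees as its $2$-neighborhoods. With high probability all degrees are less than $M$, so the two profiles are equal. The two rooted trees are then isomorphic.
\end{proof}

For Part 2 we have $d^2/n=dp\to0$. Let $\cF$ be the set of unlabeled forests with at most $2d$ vertices whose components have order at most $8$. Let $\nu(F)$ be the probability that the link of a given vertex is isomorphic to $F$, and put $Q:=\sum_{F\in\cF}\nu(F)^2$.

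\begin{lemma}\label{lem:Q}
If $p=o(p_\star)$, then $n^2Q\to\infty$.
\end{lemma}

\begin{proof}
The expected number of cycles in a link is at most $\sum_{j\ge3}(dp)^j=o(1)$. The expected number of subtrees of order $9$ is $O(N_9)=o(1)$. So the link belongs to $\cF$ with high probability.

Let $T$ be a tree of order $j\le8$, and count the subgraphs of the link isomorphic to $T$. Two copies that share $i\ge1$ vertices share at most $i-1$ edges. The variance of the count is therefore $O(\sum_{i=1}^jd^{2j-i}p^{2j-1-i})=O(N_j)$. These $48$ counts determine a member of $\cF$, by downward induction on the order of its components. By Chebyshev's inequality, some $\cF_0\subseteq\cF$ has $\nu(\cF_0)\ge1/2$ and
\[
|\cF_0|=O\Big(\prod_{j=1}^8(1+\sqrt{N_j})^{t_j}\Big).
\]
At $p=p_\star$ this product is $\Theta(n^2)$, by~\eqref{eq:count}. Each factor increases with $p$, and the first is of order $\sqrt{np}$. Hence $|\cF_0|=o(n^2)$. By Cauchy--Schwarz, $Q\ge1/(4|\cF_0|)$.
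\end{proof}

For $a\in A$, let $L_a$ be the subgraph induced by $\cN(a)\setminus A$.

\begin{lemma}\label{lem:joint}
Uniformly over $F_a\in\cF$, we have $\PP(L_a\cong F_a)=(1+o(1))\nu(F_a)$ and
\[
\PP(L_a\cong F_a\text{ for all }a\in A)\le(1+o(1))\prod_{a\in A}\nu(F_a).
\]
\end{lemma}

\begin{proof}
Let $n'=n-|A|$. If $F$ has $m$ vertices and $l$ edges, then
\[
\PP(L_a\cong F)=\frac{(n')_m}{\aut F}\,p^m(1-p)^{n'-m}\cdot p^l(1-p)^{\binom m2-l}.
\]
The same formula with $n'=n-1$ gives $\nu(F)$, and the first claim follows.

Let $\iota_a\colon V(F_a)\to[n]\setminus A$ be independent uniformly random injections, and let $\cE_a$ be the event that $\iota_a$ embeds $F_a$ as an induced subgraph of $G$. The ratio of the joint probability to $\prod_a\PP(L_a\cong F_a)$ equals $\PP(\bigcap_a\cE_a)/\prod_a\PP(\cE_a)$.

Treat the vertices $a$ in turn, conditioning on the earlier injections and events. Let $W$ be the union of the earlier images, and let $K$ be the graph formed by the images of their edges. Then $|W|\le6d$, and $K$ has maximum degree at most $21$. Suppose that $\iota_a$ maps $j$ vertices into $W$ and $s$ edges onto edges of $K$. The conditioning multiplies the probability of $\cE_a$ by at most $p^{-s}(1-p)^{-\binom j2}\le p^{-s}2^j$. It suffices to show that $\E[p^{-s}2^j]\le1+o(1)$.

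Expose $\iota_a$ one component at a time, with each vertex after its parent. Charge a vertex a factor $2$ if it lands in $W$, and a further factor $1/p$ if the edge to its parent lands in $K$. The conditional expected charge of any vertex is at most $2+O(1/(np))=O(1)$. Within a component nothing is charged until some vertex lands in $W$. This happens with probability $O(d/n)$, and that first vertex is charged only $2$. So each component has conditional expected charge $1+O(d/n)$, and $\E[p^{-s}2^j]\le1+O(d^2/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, Part 2]
Let $\cE_{uv}$ be the event that the links of $u$ and $v$ are isomorphic to the same member of $\cF$. The graphs $L_a$ are independent of the edges inside $A$. If $A$ spans no edge, they are the links. Given $G-A$, they are independent and identically distributed. Jensen's inequality and Lemma~\ref{lem:joint} thus give
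\[
\PP(\cE_{uv})\ge(1-p)\sum_{F\in\cF}\PP(L_u\cong F)^2=(1-o(1))Q.
\]
By Lemma~\ref{lem:joint} and the bound $\sum_{F\in\cF}\nu(F)^3\le Q^{3/2}$, we also have $\PP(\cE,\ A\text{ spans no edge})\le(1+o(1))Q^{|A|/2}$.

In general, if the link of $a$ is $F\in\cF$, then $L_a$ lies in the set $\cD(F)\subseteq\cF$ of forests obtained from $F$ by deleting at most three vertices. Such a deletion changes each of the $48$ component counts by a bounded amount. So each $\cD(F)$ has bounded size, and each forest lies in boundedly many of these sets. Cauchy--Schwarz gives $\sum_F\nu(\cD(F))^2=O(Q)$. Using Lemma~\ref{lem:joint} again,
\[
\PP(\cE,\ A\text{ spans an edge})=O(p)\,Q^{|A|/2}.
\]
Lemmas~\ref{lem:second} and~\ref{lem:Q} now show that with high probability two links are isomorphic. So are the corresponding $1$-neighborhoods.
\end{proof}

\section{Canonical labeling from $1$-neighborhoods: Proof of Theorem~\ref{thm:one}}\label{sec:one}

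By Section~\ref{sec:noisy}, we may assume that $p_\star\le p\le p_\star\log n$. Then $N_1\gg N_2\gg\dots\gg N_8\ge n^{1/302}$. Put $s:=\lfloor d/4\rfloor$. The main step is the following anticoncentration bound.

\begin{proposition}\label{prop:main}
Let $H$ be any graph, let $S\subseteq V(H)$ have size $s$, and let $Z$ be a graph on $S$ with $o(s^2)$ edges. Let $R$ be a copy of $G(s,p)$ on $S$, and let $J=H\triangle(R\setminus Z)$. Then, uniformly in $H$,
\[
\max_h\PP\big(h_4(J)=h\big)=O\Big(\prod_{j=2}^8N_j^{-t_j/2}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $u\ne v$ and use~\eqref{eq:model}. Consider the vertices that form free pairs with both $u$ and $v$. After exchanging $u$ and $v$ if necessary, at most half of them are adjacent in $G_0$ to $v$ but not to $u$. Let $V'$ consist of the others, so $|V'|\ge n/3$.

Each $w\in V'$ independently belongs to $\cN(u)\setminus\cN(v)$ with probability at least $p(1-p)$. Reveal the pairs at $u$ and $v$. By thinning with auxiliary randomness, we obtain a set $S'\subseteq V'\cap(\cN(u)\setminus\cN(v))$ that contains each $w\in V'$ independently with probability exactly $p(1-p)$. With very high probability, $|S'|\ge s$ and every vertex forms frozen pairs with at most $d/\log n$ members of $S'$. In that case, let $S$ consist of the first $s$ members of $S'$.

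Equal link signatures require $\deg u=\deg v$, which has probability $O(d^{-1/2})$ by Lemma~\ref{lem:bin}. This event is already decided. Now reveal all pairs not contained in $S$. The link of $v$ is determined, and the link of $u$ has the form in Proposition~\ref{prop:main}. By~\eqref{eq:count}, the two signatures agree with probability
\[
O\Big(\prod_{j=1}^8N_j^{-t_j/2}\Big)+n^{-\omega(1)}=O\big(n^{-2}(p_\star/p)^{302}\big)=o(n^{-2}).
\]
A union bound completes the proof.
\end{proof}

The rest of the section proves Proposition~\ref{prop:main}. The colors $c_j$ and histograms $h_j$ refer to $J$.

\subsection{Useful events}

Let $U_k$ be the forest with one component isomorphic to each tree of order at most $k$, and let $mU_k$ denote $m$ disjoint copies of it. Set
\[
\Lambda:=2000,\qquad\kappa:=6\Lambda|V(U_8)|,\qquad\beta:=sp=o(1).
\]
Let $L_k$ be the number of components of $\kappa^4U_k$.

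We mark the components of $R$ independently. A tree component of order $j\le8$ receives the mark $k$ with probability $\beta^{k-j}/8$, for each $k$ with $\max\{3,j\}\le k\le8$, and otherwise receives no mark. Other components are not marked. For each $k$, list the components with mark $k$ in uniformly random order and cut the list into consecutive groups of $L_k$ components, leaving fewer than $L_k$ over. The vertex set of a group is a \emph{block} with mark $k$.

For a block $B$ with mark $k$, let $\Omega_B$ be the set of forests on $B$ with exactly $L_k$ components, each of order at most $k$. Put $f_B:=R[B]\in\Omega_B$. Call $B$ \emph{good} if it has as many vertices as $\kappa^4U_k$, contains no edge of $Z$, and is a clique or an independent set in $H$. Let $\cI_0$ record the lists of blocks, together with all edges of $R$ and all marks outside the good blocks.

\begin{lemma}\label{lem:blocks}
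Given $\cI_0$, the forests $f_B$ on the good blocks are independent, and $f_B$ is uniform on $\Omega_B$. With very high probability, there are $\Omega(N_k)$ good blocks with mark $k$ for each $k\in\{3,\dots,8\}$.
\end{lemma}

We prove this in Section~\ref{sec:one-support}. From now on, all blocks are good. Their sizes are bounded, so $|\Omega_B|\le1/\gamma$ for a constant $\gamma>0$.

Let $H^*$ be obtained from $J$ by undoing the flips inside the blocks. It is determined by $\cI_0$. Let $\varepsilon_B=1$ if $B$ is independent in $H$, and $\varepsilon_B=-1$ if it is a clique. For $w\in B$ and $f\in\Omega_B$, define
\[
a_j(w):=\sum_{z\sim_{H^*}w}\delta_{c_j(z)},\qquad b^f_j(w):=\sum_{z\sim_fw}\delta_{c_j(z)},\qquad c^f_{j+1}(w):=\big(c_j(w),\ a_j(w)+\varepsilon_Bb_j^f(w)\big).
\]
The true color $c_{j+1}(w)$ equals $c^{f_B}_{j+1}(w)$. Let $\cI_j$ record $\cI_0$ and the colors $c_0,\dots,c_j$ of all vertices. It determines $a_0,\dots,a_j$ and the sets
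\[
\Omega_B^j:=\{f\in\Omega_B:\ c^f_{i+1}=c_{i+1}\text{ on }B\text{ for all }i<j\}.
\]
By induction on the round, a choice of forests on the blocks produces the recorded colors if and only if each forest lies in its set $\Omega^j_B$. Hence, given $\cI_j$, the $f_B$ are independent and uniform on the $\Omega^j_B$. Moreover,
\begin{equation}\label{eq:sum}
h_{j+1}(J)=(\text{a vector determined by }\cI_j)+\sum_BY_B(f_B),\qquad Y_B(f):=\sum_{w\in B}\delta_{c^f_{j+1}(w)}.
\end{equation}
Let $D_{j+1}(B)$ be the affine dimension of $\{Y_B(f):f\in\Omega_B^j\}$. It is determined by $\cI_j$.

\subsection{Relating colors to trees}

Fix a block $B$ with mark $k$, and condition on $\cI_j$. For a vertex $w$ of a forest, let $\tau_i(w)$ be the isomorphism type of its $i$-neighborhood in that forest. We use the standard fact that $i$ rounds of color refinement on a forest compute exactly $\tau_i$ (see~\cite{Angluin,KV}). In other words:
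\begin{itemize}
\item[(T)] $\tau_{i+1}(w)=\tau_{i+1}(w')$ if and only if $\tau_i(w)=\tau_i(w')$ and the multisets of the types $\tau_i$ of the neighbors of $w$ and of $w'$ agree.
\end{itemize}
A rooted tree is \emph{$i$-open} if it has height exactly $i$ and order at most $k-1$. A vertex $w$ is \emph{$i$-open} if $\tau_i(w)$ is. Every vertex is $0$-open. If $w$ is $(i+1)$-open, then $w$ and all its neighbors are $i$-open.

A \emph{$j$-witness of size $m$} is a pair $(f,f^\circ)$, where $f\in\Omega_B^j$ and $f^\circ\cong mU_k$ is a union of components of $f$, such that the following holds for all $i<j$:
\begin{itemize}
\item[(W$_i$)] If $w,w'$ are $i$-open vertices of $f^\circ$ with $\tau_i(w)=\tau_i(w')$, then $a_i(w)=a_i(w')$.
\end{itemize}
The witness is \emph{strong} if (W$_j$) holds too.

\begin{lemma}\label{lem:dictionary}
Let $(f,f^\circ)$ be a $j$-witness and let $i\le j$.
\begin{enumerate}
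\item The maps $c_i$ and $\tau_i$ induce the same partition on the set consisting of the $i$-open vertices of $f^\circ$ and their neighbors in $f$.
\item If \textup{(W$_i$)} holds, then $c^f_{i+1}$ and $\tau_{i+1}$ induce the same partition on the $i$-open vertices of $f^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is trivial for $i=0$. For $i\ge1$ it follows from Part 2 for $i-1$, because the vertices concerned are $(i-1)$-open and $c_i=c_i^f$. It remains to deduce Part 2 from Part 1 for the same $i$.

Let $w,w'$ be $i$-open. Equality of $c^f_{i+1}$ at $w,w'$, or equality of $\tau_{i+1}$, implies that both $c_i$ and $\tau_i$ agree at $w,w'$. So assume this. Then $a_i(w)=a_i(w')$ by (W$_i$), and the colors $c^f_{i+1}$ agree if and only if $b^f_i(w)=b^f_i(w')$. By Part 1 and (T), this is equivalent to $\tau_{i+1}(w)=\tau_{i+1}(w')$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
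If $B$ has a $j$-witness of size $\kappa m$, then either $D_{j+1}(B)\ge\Lambda$ or $B$ has a strong $j$-witness of size $m$.
\end{lemma}

\begin{proof}
Let $(f,f^\circ)$ be the witness. For each $j$-open rooted tree $\sigma$, let $P_\sigma$ be the set of vertices of $f^\circ$ with $\tau_j=\sigma$. The tree $\sigma$ is a component of $U_k$, so $|P_\sigma|\ge\kappa m$. By Lemma~\ref{lem:dictionary} and the conditions (W$_i$), the maps $c_0,\dots,c_j$ and $a_0,\dots,a_{j-1}$ are constant on $P_\sigma$.

Call a permutation $\pi$ of $B$ \emph{admissible} if it preserves each $P_\sigma$ and fixes all other vertices. Such a $\pi$ preserves the maps just listed, and
\begin{equation}\label{eq:perm}
b^{\pi f}_i(\pi w)=b^f_i(w)\qquad\text{for all }i\le j,\ w\in B.
\end{equation}
Hence $\pi f\in\Omega^j_B$, and $(\pi f,\pi f^\circ)$ is again a $j$-witness.

Suppose first that $a_j$ takes fewer than $6\Lambda$ values on every $P_\sigma$. Then it is constant on some $P'_\sigma\subseteq P_\sigma$ of size at least $m|V(U_k)|$. Choose $m$ of the copies of $U_k$ in $f^\circ$, and an admissible $\pi$ that maps their vertices of type $\sigma$ into $P_\sigma'$ for every $\sigma$. The forest $\pi f$, together with the image of these copies, is a strong $j$-witness.

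Now suppose that $a_j$ takes at least $6\Lambda$ values on some $P_\sigma$. Let $\sigma^+$ be obtained from $\sigma$ by attaching a leaf to a deepest vertex. Each copy of $U_k$ has components isomorphic to $\sigma$ and to $\sigma^+$. Their roots lie in $P_\sigma$ and have different types $\tau_{j+1}$. By (T) and Part 1 of Lemma~\ref{lem:dictionary}, the map $b_j^f$ takes a single value $b$ on the roots of the first kind, and a single value $b^+\ne b$ on those of the second kind.

Greedily choose $w_1,\dots,w_{2\Lambda}\in P_\sigma$ so that the $4\Lambda$ vectors
\[
a_j(w_i)+\varepsilon_Bb,\qquad a_j(w_i)+\varepsilon_Bb^+\qquad(1\le i\le2\Lambda)
\]
are distinct. This is possible because each choice excludes at most three values of $a_j$. After an admissible permutation, we may assume that each $w_{2i-1}$ is a root of the first kind and each $w_{2i}$ is a root of the second kind.

The transposition of $w_{2i-1}$ and $w_{2i}$ is admissible. By~\eqref{eq:perm}, it exchanges the values $b$ and $b^+$ at these two vertices and leaves $b_j^f$ unchanged elsewhere. The resulting changes in $Y_B$, for $1\le i\le\Lambda$, are nonzero and have disjoint supports. Hence $D_{j+1}(B)\ge\Lambda$.
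\end{proof}

Let $t_{k,r}$ be the number of trees of radius $r$ whose order is between $3$ and $k$.

\begin{lemma}\label{lem:dimension}
If $B$ has a strong $j$-witness, then $D_{j+1}(B)\ge t_{k,j+1}$.
\end{lemma}

\begin{proof}
Let $(f,f^\circ)$ be the witness. Let $T$ be a tree counted by $t_{k,j+1}$, and let $x,y$ be the ends of a longest path in $T$. They are nonadjacent leaves at distance at least $2j+1$. The trees $T-x$, $T-y$, and $T-x-y$ have radius at least $j$ and order at most $k-1$, so all their vertices are $j$-open. All vertices of $T$ are $j$-open too, since no $j$-neighborhood covers $T$.

No $j$-neighborhood in $T$ contains both $x$ and $y$. If that of $w$ misses $y$, then $w$ has the same type $\tau_j$ in $T$ as in $T-y$. Unless $w=x$, it also has the same type in $T-x-y$ as in $T-x$. The symmetric statement holds if the neighborhood misses $x$. Hence the forests
\[
T\sqcup(T-x-y)\qquad\text{and}\qquad(T-x)\sqcup(T-y)
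\]
have the same multiset of types $\tau_j$. We can therefore replace a copy of the first forest in $f^\circ$ by a copy of the second on the same vertices, in such a way that every vertex keeps its type $\tau_j$. Call the result $f'\in\Omega_B$.

The original forest $f^\circ$ has components isomorphic to $T-x$ and $T-y$. Fix isomorphisms $w\mapsto\tilde w$ from the two new components of $f'$ onto these. In $f^\circ$, the vertices $w$ and $\tilde w$ are $j$-open and have the same type $\tau_j$. By Lemma~\ref{lem:dictionary} and the conditions (W$_i$), they have the same $c_i$ and $a_i$ for all $i\le j$. The isomorphisms respect adjacency, so
\[
c^{f'}_{i+1}(w)=c^f_{i+1}(\tilde w)\qquad\text{for all }i\le j.
\]
For $i<j$, the right side equals $c_{i+1}(\tilde w)=c_{i+1}(w)$. Thus $f'\in\Omega^j_B$.

For $i=j$, use Part 2 of Lemma~\ref{lem:dictionary} to identify the colors $c^f_{j+1}$ of $j$-open vertices of $f^\circ$ with their types $\tau_{j+1}$. Writing $\eta(\cdot)$ for the histogram of these types, we obtain
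\[
Y_B(f')-Y_B(f)=v_T:=\eta(T-x)+\eta(T-y)-\eta(T)-\eta(T-x-y).
\]
Consider the type given by $T$ rooted at a center. Its coordinate in $v_T$ is nonzero. Its coordinate in $v_{T'}$ is zero for every other tree $T'$ whose order is at most that of $T$. The vectors $v_T$ are therefore linearly independent.
\end{proof}

\subsection{Proving the anticoncentration bound}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For a small constant $c>0$ and $1\le r\le4$, define two events, both determined by $\cI_{r-1}$:
\begin{itemize}
\item $\cL_r$: at least $cN_8$ blocks have $D_r(B)\ge\Lambda$;
\item $\cM_r$: for each $k\in\{3,\dots,8\}$, at least $cN_k$ blocks with mark $k$ have $D_r(B)\ge t_{k,r}$.
\end{itemize}
We claim that, with very high probability, either some $\cL_r$ holds or all the $\cM_r$ hold.

Fix $k$. Every block with mark $k$ has a $0$-witness of size $\kappa^4$, and by Lemma~\ref{lem:blocks} there are $\Omega(N_k)$ such blocks. Suppose that, for some $j\le3$, there are $\Omega(N_k)$ blocks with mark $k$ that have a $j$-witness of size $\kappa^{4-j}$. By Lemma~\ref{lem:dichotomy}, either half of them have $D_{j+1}(B)\ge\Lambda$, in which case $\cL_{j+1}$ holds, or half of them have a strong $j$-witness of size $\kappa^{3-j}$.

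In the second case, these blocks have $D_{j+1}(B)\ge t_{k,j+1}$ by Lemma~\ref{lem:dimension}. Choose a strong witness $(f,f^\circ)$ for each of them, as a function of $\cI_j$. Given $\cI_j$, the events $\{f_B=f\}$ are independent and have probability at least $\gamma$. When $f_B=f$, we have $f\in\Omega_B^{j+1}$, so $(f,f^\circ)$ is a $(j+1)$-witness. By the Chernoff bound, with very high probability this happens for $\Omega(N_k)$ blocks. The claim follows by induction on $j$.

Now fix $h$. The event $h_4(J)=h$ prescribes $h_1(J),\dots,h_4(J)$ and the number of edges of $J$.

On $\cL_r$, split the blocks with $D_r(B)\ge\Lambda$ into $\Lambda$ families of size $\Omega(N_8)$. By~\eqref{eq:sum} and Lemma~\ref{lem:halasz}, $h_r(J)$ takes its prescribed value with conditional probability $O(N_8^{-\Lambda/2})=O(n^{-3})$ given $\cI_{r-1}$.

On $\cM_r$, list the trees of radius $r$ and order between $3$ and $8$ as $T_1,T_2,\dots$, by nondecreasing order. If $T_i$ has order $k$, then $i\le t_{k,r}$. We can thus choose disjoint families $\cB_i$, where $\cB_i$ consists of $\Omega(N_{|V(T_i)|})$ blocks with $D_r(B)\ge i$. By Lemma~\ref{lem:halasz}, $h_r(J)$ takes its prescribed value with conditional probability $O(\prod_iN_{|V(T_i)|}^{-1/2})$ given $\cI_{r-1}$.

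Finally, the number of edges of $J$ is determined by $\cI_0$, since all forests in $\Omega_B$ have equally many edges. Unconditionally, it is a signed binomial with $(1-o(1))\binom s2$ terms. By Lemma~\ref{lem:bin}, it takes its prescribed value with probability $O(N_2^{-1/2})$.

Every tree of order between $3$ and $8$ has radius between $1$ and $4$. Conditioning successively on $\cI_3,\dots,\cI_0$ and multiplying the bounds, we obtain
\[
\PP\big(h_4(J)=h\big)=O\Big(N_2^{-1/2}\prod_{j=3}^8N_j^{-t_j/2}\Big)+O(n^{-3}).
\]
By~\eqref{eq:count}, the product in the first term equals $\sqrt d\,n^{-2}(p_\star/p)^{302}$, which absorbs the second term.
\end{proof}

\subsection{Proofs of supporting results}\label{sec:one-support}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Consider an outcome of $R$, the marks, and the groups. Its probability is the product of three factors: the probability of $R$, the probability of the marks given $R$, and the probability of the groups given the marks. Replace the forest on a block $B$ with mark $k$ by any other member of $\Omega_B$, all of whose components receive the mark $k$.

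The first factor does not change, because $B$ still spans $|B|-L_k$ edges. The contribution of $B$ to the second factor is
\[
\prod_{C}\frac{\beta^{k-|V(C)|}}8=8^{-L_k}\beta^{kL_k-|B|},
\]
where $C$ ranges over the components on $B$, and this does not change either. The third factor depends only on the number of components with each mark. So all outcomes consistent with $\cI_0$ are equally likely, which proves the first assertion.

For a tree $T$ of order $j\le8$, let $X_T$ be the number of components of $R$ isomorphic to $T$. We claim that $X_T=\Theta(N_j)$ with very high probability. Since $s^2p=o(s)$, with very high probability at least $s/2$ vertices are isolated, which settles $j=1$. For $j\ge2$, condition on the set of vertices that are isolated or lie in a component isomorphic to $T$, and on the rest of $R$. We may assume that this set has size $m\in[s/2,s]$. Under this conditioning,
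\[
\frac{\PP(X_T=x+1)}{\PP(X_T=x)}=\frac{(m-jx)_j}{(x+1)\aut T}\Big(\frac p{1-p}\Big)^{j-1}.
\]
For suitable constants $c,C>0$, this ratio is at least $2$ when $x\le cN_j$ and at most $1/2$ when $x\ge CN_j$. Hence $cN_j/2\le X_T\le2CN_j$ except with probability $2^{-\Omega(N_j)}$, as claimed.

By the Chernoff bound, with very high probability each tree of order $j\le k$ appears $\Theta(N_j\beta^{k-j})=\Theta(N_k)$ times with mark $k$. Form the first $c'N_k$ groups one at a time, where $c'>0$ is so small that at least half the copies of each tree always remain. Each of these groups is isomorphic to $\kappa^4U_k$ with conditional probability bounded away from zero. So with very high probability, $\Omega(N_k)$ blocks with mark $k$ have the size $K$ required of a good block.

The construction of the blocks is invariant under permutations of $S$. Given their sizes, the blocks are therefore uniformly random disjoint subsets of $S$. Expose the blocks with mark $k$ and size $K$ one at a time. They cover $O(N_k)=o(s)$ vertices, so each is a uniformly random $K$-subset of a set of at least $s/2$ vertices. By Ramsey's theorem and averaging, a proportion of these subsets that is bounded away from zero consists of cliques or independent sets of $H$. Only a proportion $o(1)$ contain an edge of $Z$. Each block is thus good with conditional probability bounded away from zero, and the Chernoff bound proves the second assertion.
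\end{proof}

\end{document}
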